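# Removal of the UV cutoff for the relativistic Nelson model in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Nelson model with relativistic kinetic energy. For every coupling $g\neq0$ and every choice of the bare mass, we prove that its ultraviolet limit is the model of a static source. The mass shell flattens with the exact exponent $\min(g^2/4\pi^2,1)$, and for $g^2<4\pi^2$ we find its limiting shape. The binding energy of two particles diverges at least linearly in the cutoff.

*AMS 2020 Subject Classification:* 81T10, 81T16, 81Q10. *Key words:* Nelson model, ultraviolet limit, triviality, mass shell.

## 1 The relativistic Nelson Hamiltonian

### 1.1 Introduction

In the Nelson model a spinless particle, called the electron, emits and absorbs scalar bosons. Nelson [Ne] proved that its Hamiltonian, minus a divergent constant, has a limit when the ultraviolet (UV) cutoff $\kappa$ tends to infinity. Gérard, Hiroshima, Panati and Suzuki [GHPS] proved the same on static space-times, where the constant becomes a potential.

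Both theorems rely on the quadratic growth of the nonrelativistic kinetic energy, at momenta where that energy is no longer physical. One would like to know what happens when it is replaced by $(p^2+M^2)^{1/2}$. In two space dimensions the cutoff can still be removed [Sl, Sc, HM]. In three dimensions the question goes back to Gross [Gr2]. The partial results are recalled in Subsect. 2.1.

We answer the question in flat space, for massive and massless bosons and for every coupling $g\ne0$. Set $\gamma=g^2/4\pi^2$.

1. After subtraction of the ground state energy, the fiber Hamiltonians approach the Hamiltonian of a static source in norm resolvent sense. This holds however the bare mass $M$ depends on $\kappa$ (Theorem 2.9).
2. At fixed masses the mass shell vanishes like $\kappa^{-\min(\gamma,1)}$, up to a logarithm at $\gamma=1$. For $\gamma<1$, multiplied by $\kappa^\gamma$, it converges to an explicit function up to a constant factor. When both masses vanish this function is $|P|^{1+\gamma}$ (Theorem 2.10).
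3. The binding energy of two electrons is at least $c\kappa$ (Theorem 2.13).

Renormalizing the energy and the mass therefore gives neither a moving electron nor a stable two-body problem.

The proof uses no expansion in $g$. It combines two classical positivity structures, that of Fröhlich [Fr] in momentum space and that of Gross [Gr1] in the Schrödinger representation. They bound from opposite sides the probability that the ground state contains no boson above a given momentum, and a bootstrap then gives its exact decay. Separating hard from soft bosons is in the spirit of [Pi, DP].

### 1.2 Notation

We write $\Gamma_{\rm s}(\mathfrak h)$ for the bosonic Fock space over $\mathfrak h$ and $\Omega$ for its vacuum. The symbols $a^*$, $a$, ${\rm d}\Gamma$, $\Gamma$ have their usual meaning, and $\langle A\rangle_\varphi=(\varphi|A\varphi)$. Operator inequalities are inequalities of quadratic forms. The letters $C,c$ denote positive constants depending only on $g$. The modified Bessel functions are $\mathsf K_j$, and $\gamma_{\rm E}$ is Euler's constant.

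### 1.3 Field Hamiltonian

Let $\mathfrak h=L^2(\mathbb R^3,{\rm d}k)$ and $\omega(k)=(k^2+m^2)^{1/2}$ with $m\ge0$. The field energy is ${\rm d}\Gamma(\omega)$ and the field momentum is $Y={\rm d}\Gamma(k)$.

### 1.4 Electron Hamiltonian

The electron Hamiltonian is $K(D_X)$ on $L^2(\mathbb R^3,{\rm d}X)$, where $D_X=-{\rm i}\nabla_X$ and
$$K(p)=(p^2+M^2)^{1/2}-M,\qquad M\ge0 .$$
The function $K$ is even, convex and 1-Lipschitz, and its Hessian is bounded by $|p|^{-1}$. Hence
$$0\le\Delta_k(p):=K(p+k)+K(p-k)-2K(p)\le4w_{|k|}(p),\qquad w_r(p):=\min(r,r^2/|p|).\tag{1.1}$$
We also use the Lévy–Khintchine formula
$$K(p)=\int(1-\cos p\cdot a)\,\nu(a)\,{\rm d}a,\qquad \nu(a)=\frac{M^2\mathsf K_2(M|a|)}{2\pi^2|a|^2}\le\frac1{\pi^2|a|^4}.\tag{1.2}$$
For $M=0$, $\nu$ equals the last expression.

### 1.5 Nelson Hamiltonian with relativistic kinetic energy

Fix a radial function $0\le\chi\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|>2$. The sharp cutoff is allowed. The sign of $g$ is irrelevant, so we take $g>0$ and set
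$$v=g(2\pi)^{-3/2}(2\omega)^{-1/2}\chi(k/\kappa),\qquad\beta=v/\omega,\qquad\text{so that}\quad\beta^2=\frac{\gamma}{4\pi}\,\chi(k/\kappa)^2\,\omega^{-3}.$$
With $\Phi(X)=a^*({\rm e}^{-{\rm i}k\cdot X}v)+a({\rm e}^{-{\rm i}k\cdot X}v)$, the Hamiltonian is
$$H^\kappa=K(D_X)+{\rm d}\Gamma(\omega)-\Phi(X)+\int\omega\beta^2{\rm d}k .$$
The constant is added for convenience. The fiber of $H^\kappa$ at total momentum $P$ is
$$H^\kappa(P)=K(P-Y)+L,\qquad L=\int\omega(k)\,b^*(k)b(k)\,{\rm d}k,\qquad b(k)=a(k)-\beta(k).$$
It is selfadjoint on the domain of ${\rm d}\Gamma(\omega)$. The operator $L$ is the Hamiltonian of a static source. We set
$$E^\kappa(P)=\inf{\rm spec}\,H^\kappa(P),\qquad\mathcal E^\kappa(P)=E^\kappa(P)-E^\kappa(0),$$
and call $\mathcal E^\kappa$ the *mass shell*.

A subscript $\le s$ or $>s$ restricts an operator to the modes $|k|\le s$ or $|k|>s$. We have $|Y|\le{\rm d}\Gamma(\omega)$, $\int_{|k|\le s}\omega\beta^2\le\gamma s$ and $\int_{|k|\le s}v^2\le\gamma s^2$. The usual bounds on $a$ and $a^*$ therefore give
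$$|Y_{\le s}|\le2L_{\le s}+2\gamma s,\qquad|Y_{\le s}|^2\le C(L_{\le s}+s)^2,\qquad|Y|\le2L+4\gamma\kappa.\tag{1.3}$$

## 2 Removal of the UV cutoff

### 2.1 Known results in three dimensions

Gross [Gr2] constructed a Hilbert space, a semibounded Hamiltonian and a time-zero field for the model without cutoff. Deckert and Pizzo studied whether the electron still moves in the limit. By multiscale perturbation theory they obtained the following.

**Proposition 2.1** [DP]. *Take sharp UV and infrared cutoffs, $m>1$, $M>0$ and $|P|<\frac12$. If $g$ is small enough, then $\limsup_{\kappa\to\infty}|\nabla E^\kappa(P)|\le Cg^{1/2}$.*

They interpret this as triviality of the model. The bound does not show that the velocity tends to zero for any fixed $g$.

**Remark 2.2.** The coherent clouds of two static sources at distance $|a|$ have an overlap of order $(\kappa|a|)^{-\gamma}$ at short distances. One may guess that the kernel $\nu(a)$ in (1.2) gets multiplied by this overlap, as the tunnelling amplitude does in the Ohmic spin-boson model [Le]. The guess is not perturbative, since second order perturbation theory gives the exponent $\gamma/4$. We shall prove that it is correct for $\gamma<1$.

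### 2.2 Preparations

We introduce an infrared cutoff $\sigma\ge0$ by replacing $\mathfrak h$ with $L^2(|k|>\sigma)$. All integrals over $k$ are then restricted to $|k|>\sigma$. Let $\mu=(m^2+\sigma^2)^{1/2}$. A dilation gives the unitary equivalence
$$H^\kappa_{M,m,\sigma}(P)\simeq\kappa\,H^1_{M/\kappa,\,m/\kappa,\,\sigma/\kappa}(P/\kappa).\tag{2.1}$$
In Subsects. 2.2 and 2.3 we take $\kappa=1$ and omit it from the notation. We assume $0<\mu\le1$ unless stated otherwise. No constant depends on $M$, $m$ or $\sigma$.

Set $E=E(0)$, $h(P)=H(P)-E$ and $h=h(0)$. By Lemma A.4, $h(P)\ge0$ for all $P$. By Theorem A.1, $h$ has a ground state. The modulus of a ground state in the Schrödinger representation is again a ground state, so $\lim_{t\to\infty}{\rm e}^{-th}\Omega\neq0$. Let $\psi$ be this limit, normalized.

The vector $\psi$ is invariant under $k\mapsto-k$ and nonnegative in the Schrödinger representation. It is also nonnegative in the momentum representation, which we write $\psi\succeq0$. By the pull-through formula (A.1),
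$$a(k)\psi=\beta(k)u_k,\qquad u_k:=\omega(k)\big(h(-k)+\omega(k)\big)^{-1}\psi .$$
Using $\psi$ as a trial vector, we get
$$0\le\mathcal E(P)\le\varepsilon(P):=\langle h(P)\rangle_\psi=\tfrac12\langle\Delta_P(Y)\rangle_\psi .\tag{2.2}$$

Let $\Omega_\beta$ be the normalized coherent vector annihilated by all $b(k)$. In this state the boson momenta form a Poisson process of intensity $\beta^2{\rm d}k$. For a set $S$ of modes, let $\mathcal N_S=\int_Sb^*b\,{\rm d}k$ and let $p_S$ be the projection onto its kernel. Then $1-p_S\le\mathcal N_S$.

The projection $\Pi_r=\Gamma(1_{|k|\le r})$ selects the states with no boson of momentum above $r$. Set
$$Z(r)=\|\Pi_r\psi\|^2,\quad n(r)=\int_{|k|>r}\beta^2{\rm d}k,\quad z(r)={\rm e}^{n(r)}Z(r),\quad I(r)=\int_r^\infty Z(s)\frac{{\rm d}s}{s^2}.$$
Note that $|n'(r)|\le\gamma/r$ and
$$\big|n(r)+\gamma\log\max(r,\mu)\big|\le C\qquad(r\le1).\tag{2.3}$$
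Since $Z$ is nondecreasing, $rI(r)=\int_1^\infty Z(rt)t^{-2}{\rm d}t$ is nondecreasing and at least $Z(r)$.

**Lemma 2.3.** *Let $\delta=\min(\gamma/4,1/2)$.*

1. *${\rm e}^{-n}\le Z\le{\rm e}^{-n/4}$, and $z$ is nonincreasing.*
2. *$\langle w_r(Y)(1-\Pi_R)\rangle_\psi\le Cr^2I(R)$ for all $r,R>0$.*
3. *$\varepsilon(P)\le C|P|^2I(|P|)\le C|P|\max(|P|,\mu)^\delta$ for all $P$.*

**Proof.** Singling out the boson of largest momentum gives, for bounded $F$ and $r<s$,
$$\langle F(Y)(\Pi_s-\Pi_r)\rangle_\psi=\int_{r<|k|\le s}\beta(k)^2\,\langle F(Y+k)\Pi_{|k|}\rangle_{u_k}\,{\rm d}k.\tag{2.4}$$
In the Schrödinger representation $\Pi_r$ is a conditional expectation. Lemma A.4 (1) therefore gives
$$\|\Pi_r(h(P)+t)^{-1}\psi\|\le\|\Pi_r(h+t)^{-1}\psi\|=t^{-1}Z(r)^{1/2}\qquad(t>0).\tag{2.5}$$
On the other hand $h+2\omega(k)=h(-k)+\omega(k)+W(Y)$ with $W\ge0$, because $K$ is 1-Lipschitz. By Lemma A.3, $u_k\succeq\frac12\psi$.

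Thus $\frac14Z(r)\le\|\Pi_ru_k\|^2\le Z(r)$. Taking $F=1$ in (2.4), we get $\frac14|n'|Z\le Z'\le|n'|Z$. Since $Z(2)=1$, this proves (1).

For (2), cover the shell $s<|k|\le2s$ by a bounded number of balls $B_j$ of radius $s/4$, centred at points $k_j$ of the shell. For $k\in B_j$ we have
$$h(-k)+\omega(k)=h(-k_j)+\tfrac12\omega(k_j)+W(Y),\qquad W\ge0 .$$
By Lemma A.3,
$$0\preceq u_k\preceq\tilde u_j:=\tfrac54\,\omega(k_j)\big(h(-k_j)+\tfrac12\omega(k_j)\big)^{-1}\psi ,$$
and $\|\Pi_{2s}\tilde u_j\|^2\le CZ(2s)$ by (2.5).

Replace $u_k$ by $\tilde u_j$ in (2.4) and integrate in $k$ first. The integral of $\beta(k)^2|q+k|^{-1}$ over the shell is at most $C/s$, uniformly in $q$. So the shell contributes at most
$$Cr^2Z(2s)/s\le Cr^2\int_{2s}^{4s}Z(t)t^{-2}{\rm d}t .$$
Summing over $s=2^iR$, $i\ge0$, gives (2).

The first inequality of (3) follows from (1.1), (2.2) and (2) with $r=R=|P|$. The second follows from $Z(s)\le C\max(s,\mu)^\delta$, which is a consequence of (1) and (2.3). □

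We denote by $E_s,h_s,\psi_s,\varepsilon_s$ the objects defined above when the infrared cutoff is $s$.

**Lemma 2.4.** *Let $0<s\le\frac12$ and $0\le\mu\le s$. On $\Gamma_{\rm s}(L^2(|k|>s))\otimes\Gamma_{\rm s}(L^2(\sigma<|k|\le s))$,*
$$h(P)=h_s(P-Y_{\le s})+L_{\le s}-d_s,\qquad0\le d_s:=E-E_s\le Cs^{1+\delta}.\tag{2.6}$$

**Proof.** The identity is immediate, and $d_s\ge0$ because $h_s(Q)\ge0$ for all $Q$. Let $\mu>0$, and use as trial vector the product of $\psi_s$ with the coherent vector of the modes $|k|\le s$. This gives $d_s\le\mathbb E\,\varepsilon_s(Y_{\le s})$, where $\mathbb E$ is the Poisson expectation. Now $\mathbb E|Y_{\le s}|^2=\int_{|k|\le s}k^2\beta^2\le\gamma s^2$, and Lemma 2.3 (3) gives
$$\varepsilon_s(Q)\le Cs^{1+\delta}(1+|Q|^2/s^2).\tag{2.7}$$
This bounds $d_s$. The case $\mu=0$ follows by Lemma A.2. □

The next lemma says that the electron momentum is rarely small in any state of low energy.

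**Lemma 2.5.** *Let $\alpha=\frac\delta5\min(\gamma,1)$. For $\mu\le r\le1$ and all $P,Q$,*
$$\Pi_r+r^{-1}w_r(Q+Y)\le C\big(r^\alpha+r^{-1/2}h(P)\big).\tag{2.8}$$
*Consequently, for $r\ge\max(|k|,\mu)$,*
$$\Delta_k(Q+Y)\le Cr^\alpha\big(r+h(P)\big),\qquad h(P+k)\le Ch(P)+Cr^{1+\alpha}.\tag{2.9}$$

**Proof.** Let $A$ be either term on the left of (2.8). Since $0\le A\le1$, we may assume that $r$ is small. Set $t=r^{1/2}$, $s=t^{1/(1+\delta/2)}$ and $p=p_{\{t<|k|\le s\}}$. By (2.6),
$$1-p\le t^{-1}L_{\le s}\le t^{-1}\big(h(P)+Cs^{1+\delta}\big).$$

The operator $pAp$ is obtained by averaging $A$ over the Poisson process in the shell $t<|k|\le s$. By (2.3) the shell is empty with probability at most $C(t/s)^\gamma$. If it contains a point $k_1$, then $\Pi_r=0$, and by Newton's theorem the average of $r/|q+k_1|$ over the direction of $k_1$ is at most $r/t$ for every $q$. Hence
$$A\le2pAp+2(1-p)\le C\big((t/s)^\gamma+r/t+s^{1+\delta}/t\big)+2t^{-1}h(P).$$
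As $t/s=s^{1+\delta}/t=s^{\delta/2}\le r^{\delta/5}$, this is (2.8).

For $r\le1$, (2.9) follows from (2.8), (1.1) and the identity
$$h(P+k)+h(P-k)=2h(P)+\Delta_k(Y-P),$$
in which $h(P-k)\ge0$. For $r>1$ it follows from the Lipschitz bound on $K$. □

We can now replace $\delta$ by the exact exponent. For $0<r\le1$ set
$$\vartheta(r)=\begin{cases}r^\gamma,&\gamma<1,\\ r\log({\rm e}/r),&\gamma=1,\\ r,&\gamma>1.\end{cases}$$

**Proposition 2.6.**

1. *$\varepsilon(P)\le C|P|\,\vartheta(\max(|P|,\mu))$ for $|P|\le1$.*
2. *If $\gamma<1$ and $\mu\le r'\le r\le1$, then $1\le z(r)\le C$ and $|z(r)-z(r')|\le Cr^{\alpha/2}$.*
3. *If $\gamma<1$ and $\mu\le r\le1$, then $\|(1-p_{\le r})\Pi_r\psi\|^2\le Cr^\alpha Z(r)$.*

**Proof.** Let $\mu\le r\le1$ and $\sigma<|k|\le r$. Then $\omega=\omega(k)\le\sqrt2\,r$, so (2.8) gives $\Pi_r\le Cr^\alpha\omega^{-1}(h(-k)+\omega)$. Since $u_k-\psi=-(h(-k)+\omega)^{-1}h(-k)\psi$, we get
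$$\|\Pi_r(u_k-\psi)\|^2\le Cr^\alpha\,\varepsilon(k)/\omega(k).\tag{2.10}$$
For $|k|=r$ the right side is at most $Cr^{1+\alpha}I(r)$, by Lemma 2.3 (3). As $Z\le rI$, it follows that
$$\|\Pi_ru_k\|^2\ge Z(r)-Cr^{1+\alpha/2}I(r).$$
Inserting this in (2.4) and using (2.3), we obtain
$$0\le-z'(r)\le Cr^{\alpha/2-\gamma}I(r)\qquad\text{for a.e. }r\in[\mu,1].\tag{2.11}$$
Note also that $z(1)\le2^\gamma$.

Suppose $\gamma\le1$. Since $z$ is nonincreasing,
$$I(r)\le z(r)\int_r^\infty{\rm e}^{-n(s)}s^{-2}{\rm d}s\le Cz(r)\,\vartheta(r)/r .$$
So $-z'/z\le Cr^{\alpha/2-1}\log({\rm e}/r)$, without the logarithm if $\gamma<1$. This function is integrable at $0$. Hence $z\le C$ and $I(r)\le C\vartheta(r)/r$ on $[\mu,1]$, and (2) follows.

Suppose $\gamma>1$. By (2.11) and Fubini's theorem,
$$I(r)\le1+C\int_r^1t^{\gamma-2}z(t)\,{\rm d}t\le C+C\int_r^1s^{\alpha/2-1}I(s)\,{\rm d}s .$$
Gronwall's lemma gives $I\le C$ on $[\mu,1]$.

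In both cases (1) follows from Lemma 2.3 (3) and the monotonicity of $rI(r)$.

Finally, $b(k)\Pi_r\psi=\beta(k)\Pi_r(u_k-\psi)$ for $|k|\le r$. If $\gamma<1$, then (2.10) and (1) give
$$\langle\mathcal N_{\le r}\rangle_{\Pi_r\psi}\le Cr^\alpha\int_{|k|\le r}\beta^2\omega^\gamma\,{\rm d}k\le Cr^{\alpha+\gamma}\le Cr^\alpha Z(r).$$
This proves (3). □

### 2.3 Dressing by the hard bosons

At large coupling, excited bound states could a priori accumulate at the ground state. We first exclude this.

**Proposition 2.7.** *$h\ge c\mu\,(1-|\psi)(\psi|)$.*

**Proof.** By Theorem A.1 it suffices to consider an eigenvalue $\lambda=\eta\mu$ of $h$ with $0\le\eta\le\frac12$ and an eigenvector $\psi'\perp\psi$, and to prove that $\eta\ge c$. We work in the Schrödinger representation, where we may take $\psi'$ real. Choose a real unit vector $\varphi$ in the span of $\psi,\psi'$ with $\varphi\perp\Omega_\beta$. Then $\langle h\rangle_\varphi\le\lambda$, and (A.1) gives
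$$b(k)\varphi=\beta(k)\big(\omega(h(-k)+\omega)^{-1}\varphi-\varphi+\rho_k\big),\qquad\|\rho_k\|\le2\lambda/\omega.\tag{2.12}$$

We draw two conclusions from (2.12). First, (2.9) with $r=\omega(k)$ gives
$$\|b(k)\varphi\|^2\le C\beta^2\big(\langle h(-k)\rangle_\varphi/\omega+\lambda/\omega\big)\le C\beta^2(\omega^\alpha+\lambda/\omega).$$
Since $\int\beta^2/\omega\le C/\mu$, we obtain for $0<s\le1$
$$\langle\mathcal N\rangle_\varphi\le C,\qquad\langle\mathcal N_{\le s}\rangle_\varphi\le C(s^\alpha+\eta).\tag{2.13}$$

Second, by Lemma A.4,
$$|\omega(h(-k)+\omega)^{-1}\varphi|\le\omega(h+\omega)^{-1}|\varphi|=|\varphi|-h(h+\omega)^{-1}|\varphi| .$$
The last term has norm at most $(\lambda/\omega)^{1/2}$, because $\langle h\rangle_{|\varphi|}\le\lambda$. Let $F_\pm$ be the positive and negative parts of $\varphi$. By the chain rule (A.2),
$$|b(k)F_\pm|\le\beta(k)(2F_\pm+f_k),\qquad\text{with}\quad f_k\ge0,\quad\int\beta^2\|f_k\|^2{\rm d}k\le C\eta.\tag{2.14}$$

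Now set $G(t)=(F_+|{\rm e}^{-t\mathcal N_{>s}}F_-)$. Then $G(0)=0$ and
$$G'(t)=-{\rm e}^{-t}\int_{|k|>s}\big(b(k)F_+\big|{\rm e}^{-t\mathcal N_{>s}}b(k)F_-\big){\rm d}k .$$
The semigroup is a positivity preserving contraction, so (2.14) gives
$$|G'(t)|\le{\rm e}^{-t}\big(4n(s)G(t)+C(1+n(s))\eta^{1/2}\big).$$
As $n(s)\le\gamma\log(2/s)$, Gronwall's lemma yields $(F_+|p_{>s}F_-)\le C_s\eta^{1/2}$, where $C_s$ depends only on $g$ and $s$.

On the other hand, (A.2) and (2.13) give $\|(1-p_{\le s})F_\pm\|^2\le C(s^\alpha+\eta)$. Hence
$$(F_+|p_{>s}F_-)\ge(F_+|\Omega_\beta)(\Omega_\beta|F_-)-C(s^\alpha+\eta).$$
Since $\varphi\perp\Omega_\beta$, both scalar products on the right equal $\frac12(\Omega_\beta\,|\,|\varphi|)$. By (A.3) and (2.13) this is at least $c$. Therefore
$$c^2\le C(s^\alpha+\eta)+C_s\eta^{1/2}.$$
Fixing $s$ small, we obtain a positive lower bound on $\eta$ that depends only on $g$. □

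The vector $\psi_s$ now takes the place of Nelson's dressing transformation. Let $\pi_s=|\psi_s)(\psi_s|\otimes1$ and $\tau=\alpha/4$.

**Proposition 2.8.** *Let $0<s\le c$, $0\le\mu\le s$ and $|P|\le s$. Then*
$$h(P)\ge(1-Cs^\tau)L_{\le s}+cs(1-\pi_s)-Cs^{1+\tau},\tag{2.15}$$
$$\pi_sh(P)\pi_s\le\pi_s\big(L_{\le s}+Cs^{\delta-1}(L_{\le s}+s)^2\big).\tag{2.16}$$

**Proof.** Let $r=s^{1-\alpha/2}$. For $|Q|\le r$, Proposition 2.7 and (2.9), applied with infrared cutoff $s$, give
$$cs(1-\pi_s)\le h_s(0)\le Ch_s(Q)+Cr^{1+\alpha}.$$
For $|Q|>r$ we only use $h_s(Q)\ge0$. Thus, for all $Q$,
$$h_s(Q)\ge cs(1-\pi_s)-Cr^{1+\alpha}-cs|Q|/r .$$
Insert $Q=P-Y_{\le s}$ and use (2.6) and (1.3). This gives (2.15), since $r^{1+\alpha}\le s^{1+\tau}$.

For (2.16), note that $\pi_sh_s(Q)\pi_s=\varepsilon_s(Q)\pi_s$, and use (2.6), (2.7) and (1.3). □

### 2.4 Removal of the ultraviolet cutoff

We return to general $\kappa$. Let $\zeta=\tau/(2+\tau)$, and factor the Fock space into the modes $|k|>\kappa^\zeta$ and $|k|\le\kappa^\zeta$. On the first factor let $\pi^\kappa$ be the rank one projection onto the ground state at total momentum $0$.

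**Theorem 2.9.** *Let $g\ne0$. For $\kappa\ge C$, all $M\ge0$ and all $m,|P|\le\kappa^\zeta$,*
$$\Big\|\big(H^\kappa(P)-E^\kappa(0)+1\big)^{-1}-\pi^\kappa\otimes\big(L_{\le\kappa^\zeta}+1\big)^{-1}\Big\|\le C\kappa^{-\zeta}.$$

The operator $L_{\le\kappa^\zeta}$ describes a static source and depends neither on $P$ nor on $M$. If $m>0$, a Weyl operator transforms it into ${\rm d}\Gamma(\omega)$ on the modes $|k|\le\kappa^\zeta$. In this sense the renormalized Hamiltonian is the free field Hamiltonian, with no kinetic term for the electron.

**Proof.** Scale by (2.1), and set $\ell=\kappa^{-1}$ and $s=\kappa^{\zeta-1}$. Then $\ell/s=s^{\tau/2}=\kappa^{-\zeta}$. By (2.15),
$$h(P)+\ell\ge(1-C\kappa^{-\zeta})\big(L_{\le s}+\ell+cs(1-\pi_s)\big).$$
Taking inverses,
$$\ell(h(P)+\ell)^{-1}\le\pi_s\,\ell(L_{\le s}+\ell)^{-1}+C\kappa^{-\zeta}.$$

Conversely, for a unit vector $f$ let $\varphi=\pi_s1_{[0,s]}(L_{\le s})(L_{\le s}+\ell)^{-1}f$. By (2.16),
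$$\begin{aligned}\langle(h(P)+\ell)^{-1}\rangle_f&\ge2{\rm Re}(f|\varphi)-\langle h(P)+\ell\rangle_\varphi\\&\ge\langle\pi_s(L_{\le s}+\ell)^{-1}\rangle_f-s^{-1}-Cs^{1+\delta}\ell^{-2}.\end{aligned}$$
After multiplication by $\ell$ the two error terms are at most $C\kappa^{-\zeta}$. □

To describe what remains of the motion, set for $\gamma<1$
$$\mathcal E_*(P)=\int(1-\cos P\cdot a)\,\mathcal G(a)^\gamma\,\nu(a)\,{\rm d}a,\qquad\mathcal G(a)=\begin{cases}\frac m2\,{\rm e}^{\mathsf K_0(m|a|)},&m>0,\\[1mm]{\rm e}^{-\gamma_{\rm E}}|a|^{-1},&m=0.\end{cases}$$
If $M=m=0$, then $\mathcal E_*$ is a positive multiple of $|P|^{1+\gamma}$.

**Theorem 2.10.** *Let $g\neq0$.*

1. *For all $M\ge0$, all $0<R\le\kappa$ and all $m,|P|,|P'|\le R$,*
$$0\le\mathcal E^\kappa(P)\le C|P|\,\vartheta(R/\kappa),\qquad|\mathcal E^\kappa(P)-\mathcal E^\kappa(P')|\le C(R/\kappa)^\alpha|P-P'| .$$
2. *If $M,|P|\le\kappa$, then $\mathcal E^\kappa(P)\ge c|P|^2/\kappa$.*
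3. *If $\gamma<1$, there is $C_*>0$, depending only on $g$ and $\chi$, such that for all fixed $M,m\ge0$*
$$\lim_{\kappa\to\infty}\kappa^\gamma\,\mathcal E^\kappa(P)=C_*\,\mathcal E_*(P),\qquad\text{locally uniformly in }P .$$
4. *If $\gamma>1$ and $M=m=0$, then $\kappa\,\mathcal E^\kappa(P)$ converges to a positive multiple of $|P|^2$.*

*In particular, for fixed $M,m\geq0$ and $P\ne0$,*
$$\lim_{\kappa\to\infty}\frac{\log\mathcal E^\kappa(P)}{\log\kappa}=-\min\Big(\frac{g^2}{4\pi^2},\,1\Big).$$

By (1), the limit in Proposition 2.1 is zero at every coupling. For $\gamma\ge1$ we do not prove convergence of the rescaled shell except in case (4). At $\gamma=1$ our two bounds differ by a logarithm.

The proof of (3) uses a lemma whose proof we postpone. Define $\mathcal E_{*,\sigma}$ like $\mathcal E_*$, with $\mathcal G(a)$ multiplied by
$$\exp\int_0^\sigma\Big(1-\frac{\sin t|a|}{t|a|}\Big)\frac{t^2\,{\rm d}t}{(t^2+m^2)^{3/2}} .$$
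By dominated convergence, $\mathcal E_{*,\sigma}\to\mathcal E_*$ locally uniformly as $\sigma\to0$.

**Lemma 2.11.** *Let $\gamma<1$ and fix $M,m\geq0$. Let $\varepsilon^\kappa_\sigma$ be the function $\varepsilon$ of (2.2) for the cutoffs $\sigma$ and $\kappa$. Then $\kappa^\gamma\varepsilon^\kappa_\sigma(P)\to C_*\mathcal E_{*,\sigma}(P)$, where $C_*>0$ depends only on $g$ and $\chi$. The convergence is uniform for bounded $P$ and for $\sigma\in[0,1]$ with $m+\sigma>0$.*

**Proof of Theorem 2.10.** For (1), (2) and (4) we may take $\kappa=1$ by (2.1).

(1) By Lemma A.2 we may assume $0<\mu\le R$. The first bound is Proposition 2.6 (1). Let $|k|=R$ and $0\le t\le1$. By convexity of $K$ and (2.9),
$$h(P+tk)\le(1-t)h(P)+t\,h(P+k)\le(1+Ct)h(P)+CtR^{1+\alpha}.$$
Since $\mathcal E(P)\le CR^{1+\alpha}$, we get $\mathcal E(P+tk)-\mathcal E(P)\le CR^\alpha|tk|$. This gives the second bound.

(2) By (1.3), $H(Q)\ge\frac12(|Q|-M-|Y|)+L\ge\frac12|Q|-C$. Also $E\le\langle H(0)\rangle_\Omega\le2\gamma$. So there is $C_0$ with $\mathcal E(Q)\ge1$ for $|Q|\ge C_0$. Let $j$ be the least integer with $j|P|\ge C_0$. Lemma A.4 (3) gives $\mathcal E(P)\ge j^{-2}\ge c|P|^2$.

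(4) The radial function $f(P)=\mathcal E(P)/|P|^2$ is continuous on $P\neq0$, and bounded by (1) and the Lipschitz bound. By Lemma A.4 (3), $f(P)\ge f(jP)$ for every integer $j\ge1$. Letting $P\to0$ with $j|P|$ tending to any prescribed positive value, we see that $f(P)\to\sup f$. This supremum is positive by (2), and $\kappa\mathcal E^\kappa(P)=|P|^2f(P/\kappa)$.

(3) We use the original units. Suppose first that $\mu>0$, with $m$ and $\sigma\le1$ fixed, and let $|P|,\mu\le R$. Fix an integer $j\ge4$, and set $V=h(P)-h$ and $\Delta=\Delta_{jP}(Y)$. Convexity of $K$ gives
$$j^{-1}\big(h-h(-jP)\big)\le V\le j^{-1}\big(h(jP)-h\big).$$
Moreover $h(\pm jP)\le2h+\Delta$. Hence
$$\pm V\le j^{-1}(h+\Delta).\tag{2.17}$$

Let $\varphi\perp\psi$. By (2.9) and Proposition 2.7, for large $\kappa$,
$$\langle\Delta\rangle_\varphi\le C(jR/\kappa)^\alpha(jR/\mu+1)\langle h\rangle_\varphi\le\langle h\rangle_\varphi .$$
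By Proposition 2.6 (1), $\langle\Delta\rangle_\psi\le C(jR)^{1+\gamma}\kappa^{-\gamma}$. Thus (2.17) and the Cauchy–Schwarz inequality give
$$|\langle V\rangle_\varphi|\le\tfrac12\langle h\rangle_\varphi,\qquad|(\varphi|V\psi)|^2\le Cj^{\gamma-1}R^{1+\gamma}\kappa^{-\gamma}\langle h\rangle_\varphi .$$
For a unit vector $\Psi=\lambda\psi+\varphi$ it follows that
$$\langle h(P)\rangle_\Psi\ge|\lambda|^2\varepsilon^\kappa_\sigma(P)+\tfrac14\langle h\rangle_\varphi-Cj^{\gamma-1}R^{1+\gamma}\kappa^{-\gamma}.$$
For large $\kappa$ we have $\frac14\langle h\rangle_\varphi\ge c\mu\|\varphi\|^2\ge\varepsilon^\kappa_\sigma(P)\|\varphi\|^2$. The mass shell $\mathcal E^\kappa_\sigma$ with infrared cutoff $\sigma$ therefore satisfies
$$0\le\varepsilon^\kappa_\sigma(P)-\mathcal E^\kappa_\sigma(P)\le Cj^{\gamma-1}R^{1+\gamma}\kappa^{-\gamma}.$$
Since $j$ is arbitrary, Lemma 2.11 shows that $\kappa^\gamma\mathcal E^\kappa_\sigma\to C_*\mathcal E_{*,\sigma}$ locally uniformly. With $\sigma=0$ this proves (3) for $m>0$.

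Now let $m=0$. The upper bound follows from $\mathcal E^\kappa_\sigma\le\varepsilon^\kappa_\sigma$, Lemma A.2 and the uniformity in $\sigma$ in Lemma 2.11.

For the lower bound, fix a small $s>0$ and use the decomposition (2.6). Repeating the proof of Lemma 2.4 with Proposition 2.6 (1) in place of Lemma 2.3 (3) gives $d_s\le Cs^{1+\gamma}\kappa^{-\gamma}$. Let $e_s$ be the minimum of $\mathcal E^\kappa_s$ on the ball of radius $\sqrt s$ around $P$. Then $\mathcal E^\kappa_s(P-y)\ge e_s(1-|y|/\sqrt s)$ for all $y$. By (1.3),
$$h(P)\ge\big(1-2e_s/\sqrt s\big)L_{\le s}+e_s(1-2\gamma\sqrt s)-Cs^{1+\gamma}\kappa^{-\gamma}.$$
The first term is nonnegative for large $\kappa$. Multiply by $\kappa^\gamma$, let $\kappa\to\infty$, and then let $s\to0$. □

**Proof of Lemma 2.11.** In Steps 1 and 2 we scale by (2.1). The quantities $M,\mu,|P|$ are then $O(\ell)$, where $\ell=\kappa^{-1}$.

*Step 1: $z(R)$ has a limit $z_*\ge1$ when $M,\mu,R\to0$ with $R\ge\mu>0$.*

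Fix $0<s\le r\le1$ with $s$ small. The expectation of (2.15) in $\psi$ gives $\|(1-\pi_s)\psi\|^2\le Cs^\tau$. Since $\Pi_r$ acts only on the modes $|k|>s$,
$$\big|Z(r)-\|\Pi_r\psi_s\|^2\big|\le Cs^{\tau/2}.$$
For fixed $s$, the operator $h_s(0)$ is norm resolvent continuous in $(M,m)$, and its lowest eigenvalue is simple and isolated by Proposition 2.7. So $\|\Pi_r\psi_s\|^2$ converges as $M,m\to0$.

As $s$ is arbitrary, $Z(r)$ converges for each fixed $r$, and so does $z(r)$. The claim now follows from Proposition 2.6 (2).

*Step 2: replacing $\psi$ by $\Omega_\beta$.*

Let $R=\ell^{1-\alpha/4}$ and $\Delta=\Delta_P(Y)$. By Lemma 2.3 (2) and Proposition 2.6 (2),
$$\langle\Delta(1-\Pi_R)\rangle_\psi=O(\ell^2R^{\gamma-1})=o(\ell^{1+\gamma}).$$
The same bound holds for $\Omega_\beta$, since (2.4) is valid for this vector with $u_k=\Omega_\beta$.

By Proposition 2.6 (3), $\Pi_R\psi$ differs from a multiple of $\Pi_R\Omega_\beta$ by a vector of norm $O(R^{\alpha/2}Z(R)^{1/2})$. Also $\|\Pi_R\Omega_\beta\|^2={\rm e}^{-n(R)}$ and $\|\Delta\|=O(\ell)$. Hence
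$$\langle\Delta\Pi_R\rangle_\psi=z(R)\langle\Delta\Pi_R\rangle_{\Omega_\beta}+O(\ell R^{\gamma+\alpha/2}),$$
and this error is $o(\ell^{1+\gamma})$. Altogether,
$$\varepsilon(P)=\tfrac12z(R)\langle\Delta\rangle_{\Omega_\beta}+o(\ell^{1+\gamma}).$$

*Step 3: the coherent expectation.*

In the original units, (1.2) gives
$$\tfrac12\langle\Delta_P(Y)\rangle_{\Omega_\beta}=\int(1-\cos P\cdot a)\,{\rm e}^{-\gamma J(a)}\,\nu(a)\,{\rm d}a,$$
where
$$J(a)=\int_\sigma^{2\kappa}\chi(t/\kappa)^2\Big(1-\frac{\sin t|a|}{t|a|}\Big)\frac{t^2\,{\rm d}t}{(t^2+m^2)^{3/2}} .$$
We use three elementary formulas, valid for $m>0$ and $\kappa,x\to\infty$:
$$\int_0^\kappa\frac{t^2\,{\rm d}t}{(t^2+m^2)^{3/2}}=\log\frac{2\kappa}m-1+o(1),\qquad\int_0^\infty\frac{t\sin(t|a|)\,{\rm d}t}{|a|(t^2+m^2)^{3/2}}=\mathsf K_0(m|a|),$$
$$\int_0^x\Big(1-\frac{\sin t}t\Big)\frac{{\rm d}t}t=\log x+\gamma_{\rm E}-1+o(1).$$
For $\sigma=0$ they show that $\kappa{\rm e}^{-J(a)}\to{\rm e}^{1-c_\chi}\mathcal G(a)$, where $c_\chi=\int_1^2\chi(t)^2t^{-1}{\rm d}t$. The cutoff $\sigma$ contributes exactly the extra factor in the definition of $\mathcal E_{*,\sigma}$.

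Restricting the integral $J$ to $\max(|a|^{-1},m,1)\le t\le\kappa$ gives $\kappa{\rm e}^{-J(a)}\le C(|a|^{-1}+m+1)$. Since $\gamma<1$, dominated convergence applies, uniformly in $\sigma$ and in bounded $P$. The lemma follows with $C_*=z_*{\rm e}^{\gamma(1-c_\chi)}$. □

The function $\mathcal E_*$ governs the motion on the slow time scale $\kappa^\gamma$. For $m>0$ let $\psi^\kappa$ be the ground state of $H^\kappa(0)$. Let $U^\kappa$ be the isometry that maps $f\in L^2(\mathbb R^3)$ to the vector with fibers $\hat f(P)\psi^\kappa$.

**Corollary 2.12.** *Let $\gamma<1$ and $m>0$. For all $f$ and $t$, as $\kappa\to\infty$,*
$$\big\|{\rm e}^{-{\rm i}t\kappa^\gamma(H^\kappa-E^\kappa(0))}U^\kappa f-U^\kappa{\rm e}^{-{\rm i}tC_*\mathcal E_*(D_X)}f\big\|\to0 .$$

**Proof.** The spectral measure of $\kappa^\gamma h(P)$ in $\psi^\kappa$ has mean $\kappa^\gamma\varepsilon^\kappa_0(P)$ and is supported in $[\kappa^\gamma\mathcal E^\kappa(P),\infty)$. Both numbers tend to $C_*\mathcal E_*(P)$, so the measure tends to the Dirac mass at that point. Now use dominated convergence in $P$. □

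### 2.5 Two electrons

The Hamiltonian of two electrons, without the Pauli principle, is
$$H_2^\kappa=K(D_{X_1})+K(D_{X_2})+{\rm d}\Gamma(\omega)-\Phi(X_1)-\Phi(X_2)+2\int\omega\beta^2{\rm d}k .$$
In Nelson's model the analogue of $H^\kappa_2-2E^\kappa(0)$ is bounded below uniformly in $\kappa$. Here this fails however small the coupling is.

**Theorem 2.13.** *Let $g\ne0$. For all $M\ge0$ and $\kappa\ge Cm$,*
$$\inf{\rm spec}\,H_2^\kappa\le2E^\kappa(0)-c\kappa .$$

**Proof.** Take $\kappa=1$. Let $B$ be the ball of radius $R\ge1$, and assume $m\le1/(4R)$. Let $E_B$ be the bottom of the spectrum of one electron with Dirichlet condition outside $B$.

Use the trial vector with fibers $\hat f_R(P)\psi$, where $f_R\in C_0^\infty(B)$ is a normalized dilate of a fixed function. Lemma 2.3 (3) gives
$$E_B\le E+\int\varepsilon(P)|\hat f_R(P)|^2{\rm d}P\le E+CR^{-1-\delta}.$$
If $m=0$, use $\psi_\sigma\otimes\Omega$ in place of $\psi$ and let $\sigma\to0$.

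Let $\mathcal Z_T$ be the total mass of the one-electron path measure in (A.4), with $f=1_B$ and paths confined to $B$. Let $\mathbb Q$ be its normalization. By Subsect. A.4, $-T^{-1}\log\mathcal Z_T\to E_B$. Confine both paths to $B$ in the two-electron formula and apply Jensen's inequality. This gives
$$\big(1_{B\times B}\otimes\Omega\,\big|\,{\rm e}^{-TH_2}\,1_{B\times B}\otimes\Omega\big)\ge\mathcal Z_T^2\exp\big(\mathbb E_{\mathbb Q\otimes\mathbb Q}\,S(X,X')\big).$$

Each mode $k$ contributes a nonnegative amount to the exponent, because ${\rm e}^{-\omega|t-s|}$ is a positive definite kernel and the two paths are independent with the same law. Keep only the modes $1/(4R)\le|k|\le1/(2R)$. For these $\cos k\cdot(X_t-X'_s)\ge\frac12$, so
$$\liminf_{T\to\infty}T^{-1}\,\mathbb E_{\mathbb Q\otimes\mathbb Q}\,S\ge\int_{1/(4R)\le|k|\le1/(2R)}\frac{v^2}\omega\,{\rm d}k\ge\frac\gamma{8R}.$$
Therefore $\inf{\rm spec}\,H_2\le2E+CR^{-1-\delta}-\gamma/(8R)$. Choose $R$ large, depending only on $g$, and scale back. □

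## A Background on the model with cutoff

Throughout the appendix $\kappa=1$.

### A.1 Spectral facts

The following theorem is due to Fröhlich [Fr]; see also [Mø].

**Theorem A.1.** *Let $\mu>0$. The spectrum of $H(0)$ below $\inf_PE(P)+\mu$ is discrete. If $h\varphi=\lambda\varphi$ with $\lambda<\mu$, then for a.e. $k$*
$$a(k)\varphi=v(k)\big(h(-k)+\omega(k)-\lambda\big)^{-1}\varphi .\tag{A.1}$$

The cited results concern smooth dispersion relations on all of $\mathbb R^3$. The case $M=0$ follows by uniform approximation of $K$. The model with infrared cutoff is the restriction to an invariant subspace of the model with dispersion $\max(\omega,\mu)$ and form factor $v1_{|k|>\sigma}$. That dispersion can also be approximated uniformly by smooth ones.

**Lemma A.2.** *The lowest energy $E_\sigma(P)$ with infrared cutoff $\sigma$ tends to the one without infrared cutoff as $\sigma\to0$.*

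**Proof.** The part of the interaction with $|k|\le\sigma$ is bounded as a form by $C\sigma^{1/2}({\rm d}\Gamma(\omega)+1)$. Once it is removed, the bosons with $|k|\le\sigma$ cannot lower the energy, since $E_\sigma$ is 1-Lipschitz and $\omega(k)\ge|k|$. □

### A.2 Positivity in the momentum representation

We write $\varphi\succeq0$ if all $n$-boson components of $\varphi$ are nonnegative functions of the momenta. The following observation goes back to [Fr].

**Lemma A.3.** *Let $t>0$, let $W\ge0$ be a bounded function, and let $\varphi\succeq0$. Then*
$$0\preceq\big(h(P)+W(Y)+t\big)^{-1}\varphi\preceq\big(h(P)+t\big)^{-1}\varphi .$$

**Proof.** The operator $h(P)+W(Y)$ is a multiplication operator minus $a^*(v)+a(v)$, with $v\ge0$. The Neumann series shows that its resolvent preserves the cone for large $t$. The same then holds for its semigroup, and hence for all $t>0$. The second inequality follows from the resolvent identity. □

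### A.3 Positivity in the Schrödinger representation

The Fock space is isomorphic to $L^2(\mathcal Q)$ for a Gaussian probability space $\mathcal Q$, see [Si]. There $\Omega=1$, and the fields $a^*(f)+a(f)$ with $f(-k)=\overline{f(k)}$ are multiplication operators. The operator $\Pi_r$ is a conditional expectation, and $\Gamma({\rm e}^{{\rm i}k\cdot a})$ acts by a measure preserving transformation. The semigroup ${\rm e}^{-tL}$ has a positive kernel.

Parts (1) and (2) of the next lemma are due to Gross [Gr1]. For the Fröhlich polaron, (3) follows from Polzer's concavity theorem [Po].

**Lemma A.4.**

1. *$|{\rm e}^{-tH(P)}F|\le{\rm e}^{-tH(0)}|F|$.*
2. *$E(P)\ge E(0)$ and $\langle h\rangle_{|F|}\le\langle h\rangle_F$.*
3. *$\mathcal E(jP)\le j^2\mathcal E(P)$ for every integer $j\ge1$.*

**Proof.** Let $X_t$ be the Lévy process with symbol $K$, so that ${\rm e}^{-tK(P-Y)}=\mathbb E[{\rm e}^{{\rm i}P\cdot X_t}\Gamma({\rm e}^{-{\rm i}k\cdot X_t})]$. Every Trotter approximant $T_P$ of ${\rm e}^{-th(P)}$ then has the form
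$$(F|T_PG)=\int\overline{F(q)}\,G(q')\,{\rm e}^{{\rm i}P\cdot x}\,{\rm d}\varpi(q,q',x),$$
with a positive measure $\varpi$ independent of $P$. This gives (1), and (2) follows.

For (3), let $F=|F|{\rm e}^{{\rm i}\theta}$ be a unit vector and set $F_j=|F|{\rm e}^{{\rm i}j\theta}$. Apply $1-\cos jy\le j^2(1-\cos y)$ with $y=P\cdot x+\theta(q')-\theta(q)$, and pass to the limit in the Trotter formula:
$$\langle{\rm e}^{-th}\rangle_{|F|}-\langle{\rm e}^{-th(jP)}\rangle_{F_j}\le j^2\big(\langle{\rm e}^{-th}\rangle_{|F|}-\langle{\rm e}^{-th(P)}\rangle_F\big).$$
Since $\langle{\rm e}^{-th}\rangle_{|F|}\le1$, optimizing over $F$ gives $1-{\rm e}^{-t\mathcal E(jP)}\le j^2(1-{\rm e}^{-t\mathcal E(P)})$. Let $t\to0$. □

If $\mu>0$, then $\Omega_\beta$ is a strictly positive function on $\mathcal Q$. Division by it gives another Gaussian representation, in which $b(k)$ is the gradient and ${\rm e}^{-t\mathcal N_{>s}}$ is a Markov semigroup. For real $\varphi$ in the form domain of $\mathcal N$, with positive and negative parts $F_\pm$, the chain rule reads
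$$b(k)F_\pm=\pm1_{\{\pm\varphi>0\}}\,b(k)\varphi .\tag{A.2}$$
In this representation the logarithmic Sobolev inequality [Gr3] states that $\int|\varphi|^2\log|\varphi|\le\langle\mathcal N\rangle_\varphi$ for $\|\varphi\|=1$. With Jensen's inequality it gives
$$(\Omega_\beta\,|\,|\varphi|)\ge\exp(-\langle\mathcal N\rangle_\varphi).\tag{A.3}$$

### A.4 The Feynman–Kac formula

For two paths set
$$S(X,X')=\int_0^T\!\!\int_0^T\!\!\int v(k)^2\,{\rm e}^{-\omega(k)|t-s|}\cos k\cdot(X_t-X'_s)\,{\rm d}k\,{\rm d}s\,{\rm d}t .$$
Let $H_1=H$. For $N=1,2$, real $f\in L^2(\mathbb R^{3N})$ and independent Lévy processes $X^1,\dots,X^N$ with symbol $K$,
$$(f\otimes\Omega|{\rm e}^{-TH_N}f\otimes\Omega)={\rm e}^{-NT\int\omega\beta^2}\int f(x)\,\mathbb E_x\Big[f(X_T)\,{\rm e}^{\frac12\sum_{i,j}S(X^i,X^j)}\Big]{\rm d}x .\tag{A.4}$$
See [LHB, HM]; with a UV cutoff the derivation does not depend on the dimension. A Dirichlet condition outside a ball corresponds to keeping only the paths that stay in the ball.

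Finally, if ${\rm e}^{-TA}$ preserves positivity and $F>0$ a.e., then $-T^{-1}\log(F|{\rm e}^{-TA}F)\to\inf{\rm spec}\,A$ as $T\to\infty$.

## References

[DP] D.-A. Deckert, A. Pizzo, Ultraviolet properties of the spinless, one-particle Yukawa model, Commun. Math. Phys. 327 (2014), 887–920.

[Fr] J. Fröhlich, Existence of dressed one electron states in a class of persistent models, Fortschr. Phys. 22 (1974), 159–198.

[GHPS] C. Gérard, F. Hiroshima, A. Panati, A. Suzuki, Removal of UV cutoff for the Nelson model with variable coefficients, Lett. Math. Phys. 101 (2012), 305–322.

[Gr1] L. Gross, Existence and uniqueness of physical ground states, J. Funct. Anal. 10 (1972), 52–109.

[Gr2] L. Gross, The relativistic polaron without cutoffs, Commun. Math. Phys. 31 (1973), 25–73.

[Gr3] L. Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97 (1975), 1061–1083.

[HM] B. Hinrichs, O. Matte, Feynman–Kac formula and asymptotic behavior of the minimal energy for the relativistic Nelson model in two spatial dimensions, arXiv:2211.14046.

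[Le] A. J. Leggett et al., Dynamics of the dissipative two-state system, Rev. Mod. Phys. 59 (1987), 1–85.

[LHB] J. Lőrinczi, F. Hiroshima, V. Betz, *Feynman–Kac-Type Theorems and Gibbs Measures on Path Space*, de Gruyter, 2011.

[Mø] J. S. Møller, The translation invariant massive Nelson model: I. The bottom of the spectrum, Ann. Henri Poincaré 6 (2005), 1091–1135.

[Ne] E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field, J. Math. Phys. 5 (1964), 1190–1197.

[Pi] A. Pizzo, One-particle (improper) states in Nelson's massless model, Ann. Henri Poincaré 4 (2003), 439–486.

[Po] S. Polzer, Renewal approach for the energy–momentum relation of the Fröhlich polaron, Lett. Math. Phys. 113 (2023).

[Sc] J. Schmidt, On a direct description of pseudorelativistic Nelson Hamiltonians, J. Math. Phys. 60 (2019).

[Si] B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory*, Princeton University Press, 1974.

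[Sl] A. D. Sloan, The polaron without cutoffs in two space dimensions, J. Math. Phys. 15 (1974), 190–201.
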